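\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ax}{\mathrm{ax}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Klein-Gordon-Maxwell ground states\\ without continuous symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study charged Q-balls, that is, states of least energy at prescribed charge for the Klein-Gordon-Maxwell system in $\R^3$ with a positive potential. Without the electromagnetic field such states are always radial. We prove that with the field they need not be radial, or even axially symmetric. Every potential of Coleman type has arbitrarily small $C^1$ perturbations for which, at a suitable coupling and on an interval of charges, ground states exist, form a stable set, and all have a finite symmetry group. For any mass and any nonzero coupling this also happens for a polynomial potential. The same results hold for the Schr\"odinger-Maxwell system.

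\textbf{Mathematics Subject Classification 2020:} 35J50, 35B06, 35Q60, 49Q20
\end{abstract}

\section{Introduction}

A charged scalar field $\psi$ on $\R\times\R^3$, coupled with the electromagnetic field that it generates, is described by the Lagrangian density
\[
\mathcal L=\frac12\left(|D_t\psi|^2-|\mathbf D\psi|^2\right)-W(|\psi|)+\frac12\left(|\mathbf E|^2-|\mathbf B|^2\right).
\]
Here $D_t=\partial_t+iq\phi$, $\mathbf D=\nabla-iq\mathbf A$, $\mathbf E=-\nabla\phi-\partial_t\mathbf A$, $\mathbf B=\nabla\times\mathbf A$, and $q>0$ is the coupling constant. For $\psi=u(x)e^{-i\omega t}$, $\phi=\phi(x)$ and $\mathbf A=\mathbf 0$, the Klein-Gordon-Maxwell (KGM) equations become
\begin{equation}\label{kgm}
\left\{
\begin{array}{l}
-\Delta u-(\omega-q\phi)^2u+W'(u)=0,\\
-\Delta\phi=q(\omega-q\phi)u^2.
\end{array}
\right.
\end{equation}

D'Avenia, Pisani and Siciliano \cite{DPS} studied this system in a bounded domain, and singled out positive potentials $W$ as the physically significant ones. For such potentials the energy is positive, and the basic solutions in $\R^3$ are those of least energy at a given charge. They are called charged, or gauged, Q-balls. This paper asks whether they are in fact spherical.

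We consider potentials of the type introduced by Coleman \cite{Col}:
\begin{description}
\item[(W1)] $W\in C^2(\R)$ is even, $W(0)=0$ and $W''(0)=m^2$ with $m>0$;
\item[(W2)] on $(0,\infty)$ the function $2W(s)/s^2$ attains its minimum $\omega_0^2\in(0,m^2)$ at a single point $s_0$, and $\liminf_{s\to\infty}2W(s)/s^2>\omega_0^2$;
\item[(W3)] there are $p\geq2$ and $c,C>0$ such that $cs^{p-1}\leq W'(s)\leq Cs^{p-1}$ for large $s$.
\end{description}
The usual example is $W(s)=\frac12m^2s^2-c_1s^4+c_2s^6$, with $c_1,c_2>0$ and $c_1^2<2c_2m^2$.

Let
\[
D(f)=\frac1{8\pi}\iint\frac{f(x)f(x')}{|x-x'|}\,dx\,dx'
\]
be the Coulomb energy. For $(u,w)\in H^1(\R^3)\times L^2(\R^3)$ put
\[
\E(u,w)=\int\Big(\frac12|\nabla u|^2+W(u)+\frac12w^2\Big)dx+q^2D(uw).
\]
Consider any field of finite energy which obeys the Gauss law $\operatorname{div}\mathbf E=-q\operatorname{Im}(\bar\psi D_t\psi)$. Set $u=|\psi|$ and $w=-\operatorname{Im}(\bar\psi D_t\psi)/|\psi|$, with $w=0$ where $\psi=0$. The charge of the field, in units of $q$, is $\int uw\,dx$. By the diamagnetic inequality and by projecting $\mathbf E$ on gradients, its energy satisfies
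\begin{equation}\label{full}
\int\Big(\frac12\big(|D_t\psi|^2+|\mathbf D\psi|^2+|\mathbf E|^2+|\mathbf B|^2\big)+W(|\psi|)\Big)dx\geq\E(u,w).
\end{equation}
Equality holds when $\psi=u$, $D_t\psi=-iw$, $\mathbf A=\mathbf 0$ and $\mathbf E$ is a gradient. So the least energy at charge $Q>0$ is
\[
e(Q)=\inf\Big\{\E(u,w):\int uw\,dx=Q\Big\}.
\]
We call the minimizers \emph{ground states}. We write $e^{\ax}(Q)$ for the same infimum restricted to those $u$ which are \emph{axisymmetric}, that is, invariant under all rotations about some line. This class contains the moduli of all radial fields and of all fields given by the usual vortex ansatz.

We say that \emph{symmetry is broken at} $(W,q,Q)$ if the following two properties hold.
\begin{enumerate}
\item[a)] Ground states exist. Moreover, if $\int u_nw_n\,dx\to Q$ and $\limsup\E(u_n,w_n)\leq e(Q)$, then a subsequence of $(u_n,w_n)$ converges in $H^1\times L^2$, after translations, to a ground state.
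\item[b)] $e(Q)<e^{\ax}(Q)$.
\end{enumerate}

\begin{theorem}\label{main}
Let $W_0$ satisfy \textbf{(W1)}--\textbf{(W3)} and let $\tau>0$. There exist a potential $W$ satisfying \textbf{(W1)}--\textbf{(W3)}, with
\[
\|W-W_0\|_{C^1(\R)}<\tau,\qquad W(s)=W_0(s)\ \text{ for }\big||s|-s_0\big|\geq\tau,
\]
a coupling $q\in(0,\tau)$, and a nonempty open interval of charges $Q$, such that symmetry is broken at $(W,q,Q)$. If $W_0$ is smooth, so is $W$.
\end{theorem}

Thus no nonempty $C^1$-open class of such potentials has symmetric ground states at all charges and all small couplings. There are also polynomial examples.

\begin{theorem}\label{poly}
For every $m>0$ and $q>0$ there is an even polynomial $W$ of degree $14$, satisfying \textbf{(W1)}--\textbf{(W3)}, such that symmetry is broken at $(W,q,Q)$ for all $Q$ in a nonempty open interval.
\end{theorem}

\begin{corollary}\label{cor}
Let $(W,q,Q)$ be as in Theorem \ref{main} or Theorem \ref{poly}.
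\begin{enumerate}
\item[(i)] Up to a sign, every ground state gives a positive solution $u$ of (\ref{kgm}), and only finitely many isometries of $\R^3$ leave $u$ invariant.
\item[(ii)] For every $\tau>0$ there is $\tau'>0$ with the following property. If a field obeying the Gauss law has charge within $\tau'$ of $Q$ and energy at most $e(Q)+\tau'$, then $\||\psi|-u\|_{H^1}<\tau$ for some ground state $(u,w)$.
\end{enumerate}
\end{corollary}

Statement (ii) applies at all times to any solution of the evolution problem which conserves energy and charge. In this sense the set of ground states is orbitally stable.

Our last result concerns the Schr\"odinger-Maxwell system
\[
-\Delta u+W'(u)+q\phi u=\lambda u,\qquad-\Delta\phi=qu^2\qquad\text{in }\R^3.
\]
Its ground states are the minimizers of
\begin{equation}\label{sm}
\int\Big(\frac12|\nabla u|^2+W(u)\Big)dx+\frac{q^2}2D(u^2)\qquad\text{under}\quad\int u^2\,dx=Q .
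\end{equation}

\begin{theorem}\label{thsm}
Theorems \ref{main} and \ref{poly} hold for problem (\ref{sm}), with convergence in $H^1$ in property a). In particular minimizers exist, and each of them has a finite symmetry group.
\end{theorem}

Adding a multiple of $s^2$ to $W$ does not change the minimizers of (\ref{sm}). So Theorem \ref{thsm} applies, for instance, to perturbations of the Thomas-Fermi-Dirac-von Weizs\"acker nonlinearity $c_1|s|^{10/3}-c_2|s|^{8/3}$. Our results do not decide the symmetry question for this nonlinearity itself, for the sextic potential, or for pure powers.

The difficulty is to obtain a) and b) together. A repulsion strong enough to deform a ball tends to split it into pieces which escape to infinity, and then no minimizer exists. We use a repulsion which is too weak for splitting. The perturbed potential allows a second phase of matter, slightly denser than the first, and the electric field drives it to the surface of the drop. We tune $W$ so that this phase is barely favourable. It then lowers the energy if it is placed in many small spots. Under axial symmetry it would have to concentrate on circles, which is too expensive because a circle has zero capacity.

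Solitary waves of (\ref{kgm}) in $\R^3$ have mostly been constructed within a symmetry class. For radial solutions see \cite{BF02,DM,APP} and, with positive potentials, \cite{LSWW,BF09,Long}. For vortices see \cite{BF10}. Benci and Fortunato \cite{BF11,BF14} obtained stable charged Q-balls for small $q$ by minimizing without symmetry, which leaves their shape undetermined.

For $q=0$ all minimizers are radial, under very general assumptions on $W$ (Lopes \cite{Lop}, Mari\c s \cite{Mar}). The reflection method extends to an attractive Coulomb term \cite{LM}. For the repulsive problem (\ref{sm}) with certain pure powers and small $Q$, minimizers exist \cite{BS} and are radial \cite{GPV}. Nonradial critical points are known \cite{dA,DW}. So is symmetry breaking for minimizers confined to a large ball \cite{Ruiz} or placed in a periodic background \cite{Ric}. We know of no earlier example of a nonradial minimizer for the autonomous problems in the whole space considered here.

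The proof passes through a sharp interface limit, as \cite{AAB} does for the liquid drop model. For that model Chodosh and Gianocca \cite{CG} have recently shown that minimizers are balls whenever they exist. Our theorems show that this principle does not extend to general potentials. We need their result at one volume, and we reproduce their argument in Lemma \ref{drop}. Drops with nested phases also occur in models of triblock copolymers, which have two order parameters; see \cite{ABLW}.

\section{Functional setting}\label{setting}

We write $v_f=f*(4\pi|x|)^{-1}$. Then
\[
D(f)=\tfrac12\|\nabla v_f\|_2^2\leq C\|f\|_{6/5}^2,\qquad D(f+f')=D(f)+\int v_ff'\,dx+D(f').
\]
The perimeter of a set $A$ is $P(A)$, its reduced boundary is $\partial^*A$, and $\nu$ is the outer normal. We refer to \cite{AFP} for sets of finite perimeter and $BV$ functions. The ball of radius $r$ about the origin is $O_r$, and $O=O_1$. Throughout the paper
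\[
\gamma=7,\qquad g=\gamma/3,\qquad M_0=|O|=4\pi/3 .
\]

The substitution $(u,w)\mapsto(\alpha u(\lambda x),\alpha\lambda w(\lambda x))$ transforms the problem with data $(W,q,Q)$ into the problem with data
\begin{equation}\label{scaling}
\big(\alpha^2\lambda^2W(\cdot/\alpha),\ \lambda q/\alpha,\ \alpha^2\lambda^{-2}Q\big).
\end{equation}
So we may work with $s_0=\omega_0=1$.

For small $\beta>0$ let $s_\beta=\sqrt{1+\beta}$. Let $U=U_\beta\geq0$ be even $C^2$ functions with the following properties.
\begin{description}
\item[(U1)] The zeros of $U$ in $[0,\infty)$ are $0$, $1$ and $s_\beta$.
\item[(U2)] $U(s)\geq c_0s^2$ for $|s|\leq1/2$ and for $|s|\geq2$, with $c_0>0$ independent of $\beta$.
\item[(U3)] As $\beta\to0$, $\sigma_1=\int_0^1\sqrt{2U}\,ds$ is bounded and $\sigma_2=\int_1^{s_\beta}\sqrt{2U}\,ds=o(\beta^3)$.
\end{description}
Let $K>0$ be a constant, to be fixed in Section \ref{limit}. We define positive numbers $\sigma,h,\ell,\delta$ and a number $\kappa$ by
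\begin{equation}\label{param}
\sigma=\frac{\sigma_2}{\sigma_1}=\frac{g\beta h^2}4,\qquad\ell^2=\frac h\beta,\qquad\delta=\beta h\ell,\qquad\kappa=2-gh-K\delta .
\end{equation}
Note that $\delta^2=\beta h^3$. By \textbf{(U2)} and \textbf{(U3)}, we have $h,\ell\to0$ and $\kappa\to2$ as $\beta\to0$. We always take $\beta$ so small that $\kappa>0$. The spots will have thickness $h$, radius $\ell$, and a total excess charge of order $\delta$.

Let $T=T_\beta\geq0$ be an even $C^2$ function with
\begin{equation}\label{T}
T(1)=0,\qquad T(s_\beta)=\sigma_1\kappa\beta,\qquad T\leq C_\beta U\ \text{ for }|s|\leq1/2\text{ and }|s|\geq2 .
\end{equation}
For $\eps>0$ we take
\begin{equation}\label{data}
W(s)=\frac{s^2}2+U(s)+\eps T(s),\qquad q^2=\gamma\sigma_1\eps^3,\qquad Q=\eps^{-3}M,
\end{equation}
and we assume that $W$ satisfies \textbf{(W3)}. If $\int uw\,dx=M$, then the pair $(u(\eps x),w(\eps x))$ has charge $Q$ and energy $Q+\sigma_1\eps^{-2}J_\eps(u,w)$, where
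\[
J_\eps(u,w)=\frac1{\sigma_1}\int\Big(\frac\eps2|\nabla u|^2+\frac{U(u)}\eps+T(u)+\frac{(w-u)^2}{2\eps}\Big)dx+\gamma D(uw).
\]
Let $j_\eps(M)$ be the infimum of $J_\eps$ under $\int uw\,dx=M$, and let $j_\eps^{\ax}(M)$ be the infimum with $u$ axisymmetric. All terms of $J_\eps$ are nonnegative, so dilations give
\begin{equation}\label{dil}
t^{1/3}j_\eps(M)\leq j_\eps(tM)\leq t^{5/3}j_\eps(M)\qquad(t\geq1,\ M>0).
\end{equation}

\begin{lemma}\label{bounds}
With a constant $C$ independent of $\beta$ and $\eps$,
\[
\|u\|_3^2\leq CJ_\eps(u,w),\qquad\|u\|_2^2+\|w\|_2^2\leq C\big(\eps J_\eps(u,w)+\|u\|_3^3\big).
\]
\end{lemma}

\begin{proof}
By \textbf{(U2)}, the function $G(s)=\int_0^{|s|}\sqrt{2U}$ satisfies $G(s)\geq cs^2$. Also $\|\nabla G(u)\|_1\leq\sigma_1J_\eps(u,w)$. The Sobolev inequality $\|G(u)\|_{3/2}\leq C\|\nabla G(u)\|_1$ gives the first bound. The second follows from $u^2\leq U(u)/c_0+2|u|^3$ and $w^2\leq2u^2+2(w-u)^2$.
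\end{proof}

Together with (\ref{dil}), this shows that $j_\eps$ is positive, continuous and strictly increasing on $(0,\infty)$.

A \emph{drop} is a pair $(A,B)$ of sets of finite volume and perimeter with $B\subset A$. Its \emph{mass} is $|A|+\beta|B|$ and its energy is
\[
\F(A,B)=P(A)+\sigma P(B)+\kappa\beta|B|+\gamma D(\one_A+\beta\one_B).
\]
A drop is axisymmetric if $A$ and $B$ are invariant under the rotations about a common line. Let $\ff(M)$ and $\ff^{\ax}(M)$ be the infima of $\F$ over all drops, respectively all axisymmetric drops, of mass $M$.

\begin{lemma}\label{gamma}
Fix $\beta$, and let $\eps\to0$ and $M_\eps\to M>0$. Then
\[
\liminf j_\eps(M_\eps)\geq\ff(M),\qquad\liminf j_\eps^{\ax}(M_\eps)\geq\ff^{\ax}(M).
\]
If $(A,B)$ is a drop of mass $M$, where $A$ is a ball and $B$ is open with Lipschitz boundary, then $\limsup j_\eps(M_\eps)\leq\F(A,B)$.
\end{lemma}

\begin{proof}
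Take pairs $(u,w)$, depending on $\eps$, with $\int uw\,dx=M_\eps$ and $J_\eps(u,w)$ bounded. Passing to $(|u|,w\operatorname{sgn}u)$ does not increase $J_\eps$, so we assume $u\geq0$. By the coarea formula,
\[
\int\Big(\frac\eps2|\nabla u|^2+\frac{U(u)}\eps\Big)dx\geq\int_0^{s_\beta}\sqrt{2U(s)}\,P(\{u>s\})\,ds .
\]
Given $\tau\in(0,1)$, fix compact intervals $I_1\subset(0,1)$ and $I_2\subset(1,s_\beta)$ with $\int_{I_i}\sqrt{2U}\geq(1-\tau)\sigma_i$. We can choose $t_i\in I_i$ so that, with $A=\{u>t_1\}$ and $B=\{u>t_2\}$, the right hand side is at least $(1-\tau)\sigma_1(P(A)+\sigma P(B))$.

Let $\bar u=\one_A+(s_\beta-1)\one_B$, so that $\bar u^2=\one_A+\beta\one_B$. By \textbf{(U1)}, \textbf{(U2)} and (\ref{T}), for every $\tau'>0$ there is $C$, independent of $\eps$, such that
\[
(u-\bar u)^2+|T(u)-T(\bar u)|\leq\tau'u^2+CU(u).
\]
By Lemma \ref{bounds}, $u$ and $\bar u$ are bounded in $L^2\cap L^3$. Moreover $\int U(u)\,dx\to0$ and $\|w-u\|_2\to0$. Therefore
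\[
\int T(u)\,dx=\sigma_1\kappa\beta|B|+o(1),\qquad uw-\bar u^2\to0\quad\text{in }L^1\cap L^{6/5}.
\]
It follows that $(1-\tau)\F(A,B)\leq J_\eps(u,w)+o(1)$, and that the mass of $(A,B)$ tends to $M$. A dilation by a factor $1+o(1)$ makes the mass equal to $M$. If $u$ is axisymmetric, so is $(A,B)$. Letting $\tau\to0$ proves both lower bounds.

For the upper bound, enlarge $A$ slightly so that $\overline B\subset A$. Take $w=u$, where $u$ is given by the construction of Modica \cite{Mod}, with a transition from $0$ to $1$ near $\partial A$ and one from $1$ to $s_\beta$ near $\partial B$. These functions are uniformly bounded, are supported in a fixed ball, and converge to $\one_A+(s_\beta-1)\one_B$ in $L^1$. Hence $\limsup J_\eps(u,u)\leq\F(A,B)$. The enlargement changes mass and energy as little as we wish, and (\ref{dil}) corrects the mass.
\end{proof}

\section{Behavior of the limit functional}\label{limit}

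The potential $v=v_{\one_O}$ equals $(3-r^2)/6$ for $r=|x|\leq1$ and $1/(3r)$ for $r\geq1$, and $D(\one_O)=4\pi/15$. So for a ball $A$ of volume $tM_0$ the quantity $P(A)+\gamma D(\one_A)$ equals
\[
L(tM_0):=4\pi\Big(t^{2/3}+\frac7{15}\,t^{5/3}\Big).
\]
Put $L_0=L(M_0)$. The ratio $L(M)/M$ is strictly decreasing on $(0,M_0]$, and therefore
\begin{equation}\label{bindL}
L_0<L(M)+L(M_0-M)\qquad(0<M<M_0).
\end{equation}
This section proves the following result.

\begin{proposition}\label{gap}
The constant $K$ can be chosen so that, for every small $\beta$, there is a drop $(A,B)$ of mass $M_0$, with $A$ a ball and $B$ open with Lipschitz boundary, such that
\[
\F(A,B)<\ff^{\ax}(M_0)\leq L_0 .
\]
\end{proposition}

\subsection{Drops with one phase}

\begin{lemma}[Chodosh and Gianocca \cite{CG}]\label{drop}
If $|A|\leq M_0$, then $P(A)+\gamma D(\one_A)\geq L(|A|)$. If $|A_n|\to M_0$ and $\limsup\,(P(A_n)+\gamma D(\one_{A_n}))\leq L_0$, then, after translations, $\one_{A_n}\to\one_O$ in $L^1$.
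\end{lemma}

\begin{proof}
After a dilation, the problem at volume $M_0$ is the standard liquid drop problem, with energy $P+4\pi D$, at volume $\gamma/3=7/3$. By \cite{FN}, that problem has a minimizer at every volume up to $5(2^{1/3}-1)/(1-2^{-2/3})\approx3.51$. Let $A$ be a minimizer with $|A|=M_0$. It is bounded and connected, its boundary is of class $C^{3,\alpha}$, and
\begin{equation}\label{EL}
H+\gamma v_{\one_A}=\lambda\quad\text{on }\partial A
\end{equation}
for a constant $\lambda$, where $H$ is the sum of the principal curvatures \cite{KM,BC}.

Let $\Sigma$ be the boundary of the unbounded component of $\R^3\setminus\overline A$. Let $z$ be harmonic in that component, tend to $0$ at infinity, and equal $1$ on and inside $\Sigma$. As in \cite{AM}, put $G=|\nabla z|$ and $N(t)=\int_{\{z=t\}}G^2$ for $0<t<1$, with $N(1)=\int_\Sigma G^2$. At regular values $N'(t)=\int_{\{z=t\}}HG$. As $t\to0$ we have $N=O(t^2)$ and $N'=O(t)$.

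Outside $\Sigma$ the function $G$ is subharmonic. Where $G>0$, Bochner's formula gives $\Delta G\geq G|\mathrm{II}|^2$, with $\mathrm{II}$ the second fundamental form of the level surface. For $0\leq\chi\in C_c^\infty(0,1)$ the coarea formula yields
\[
\int_0^1\chi''N\,dt=\int G\,\Delta(\chi(z))\,dx\geq\int_0^1\chi(t)\int_{\{z=t\}}|\mathrm{II}|^2\,dt .
\]
On a closed surface $\int|\mathrm{II}|^2\geq8\pi$, because the Gauss map is onto. So $N''\geq8\pi$, and $I:=N(1)/4\pi\geq1$.

By the maximum principle $\{z>t\}$ and $\{z<t\}$ are connected, so each regular level surface is connected. The Gauss-Bonnet theorem then gives $\int|\mathrm{II}|^2\geq\int H^2-8\pi$. Hence, in distributions,
\[
N''\geq\frac{N'^2}N-8\pi\geq\frac{4N'}t-\frac{4N}{t^2}-8\pi .
\]
Thus $N'-4N/t+8\pi t$ is nondecreasing, and $\int_\Sigma HG\geq4\pi(4I-2)$.

Write $P(A)=4\pi R^2$, with $R\geq1$. Then $\int_\Sigma G\leq4\pi R\sqrt I$, and $\int_\Sigma v_{\one_A}G=\int_Az\,dx=M_0$. Integrating (\ref{EL}) against $G$ over $\Sigma$, we find
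\[
\lambda\geq\frac{4I+1/3}{R\sqrt I}\geq\frac{13}{3R}.
\]
Testing (\ref{EL}) with dilations, and using minimality, we also find
\[
4\pi\lambda=2P(A)+5\gamma D(\one_A)\leq5L_0-3P(A)=4\pi\Big(\frac{13}3-3(R^2-1)\Big).
\]
If $R>1$, these inequalities give $9R(R+1)\leq13$, which is false. So $R=1$ and $A$ is a ball.

A smaller volume corresponds, after a dilation, to replacing $\gamma$ by some $\gamma'<\gamma$. Then $P+\gamma'D$ is a convex combination of $P$ and $P+\gamma D$, so balls minimize it. Finally, (\ref{bindL}) is now the strict binding inequality. By \cite{FL}, it implies that minimizing sequences are compact in $L^1$ up to translations.
\end{proof}

\subsection{A drop with many spots}

In the rest of this section $c$, $C$ and the constants in $O(\cdot)$ are independent of $\beta$ and $K$. The symbol $o(1)$ refers to $\beta\to0$ with $K$ fixed.

We write $x=r\theta$ with $\theta\in S^2$, and $y=(r^3-1)/3$, so that $dx=dy\,d\theta$. The function $V=\gamma(v-1/3)$ is decreasing in $y$. Near $y=0$ we have $dV/dy\leq-c$ and
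\begin{equation}\label{taylor}
V=-gy+O(y^2),\qquad\frac2r-2=-2y+O(y^2).
\end{equation}
As in \cite{FJ}, we use the quantity
\[
\Theta=\int_{\partial^*A}(1-\nu\cdot\theta)\,d\mathcal H^2=P(A)-\int_A\frac2r\,dx\geq0 .
\]
For a drop of mass $M_0$, the function $f=\one_A-\one_O+\beta\one_B$ has integral zero. Expanding $D(\one_O+f)$ gives the exact identity
\begin{equation}\label{id}
\begin{split}
\F(A,B)-L_0={}&\Theta+\gamma D(f)+\int\Big(\frac2r-2+V\Big)(\one_A-\one_O)\,dx\\
&+\sigma P(B)+\beta\int_B(V-gh)\,dx-K\delta\beta|B| .
\end{split}
\end{equation}

\begin{lemma}\label{upper}
There is an absolute constant $C_1$ such that, for every $K$ and all small $\beta$, some drop of mass $M_0$, with $A$ a ball and $B$ open with Lipschitz boundary, satisfies
\[
\F(A,B)\leq L_0+(C_1-3K)\delta^2 .
\]
\end{lemma}

\begin{proof}
Let $\Gamma\subset S^2$ be the union of $\lfloor1/\ell\rfloor$ open caps of radius $\ell$, whose centers are at mutual distance at least $c\sqrt\ell$. Then $|\Gamma|=(\pi+o(1))\ell$, and $\partial\Gamma$ has length at most $C$. For $\theta\in\Gamma$ we have
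\begin{equation}\label{caps}
\int_\Gamma\frac{d\theta'}{|\theta-\theta'|}\leq C\ell .
\end{equation}
Indeed, the cap containing $\theta$ contributes $O(\ell)$. Comparing the other caps with disjoint concentric caps of radius $c\sqrt\ell/2$, we see that they contribute at most $C\ell\int_{S^2}|\theta-\theta'|^{-1}d\theta'$.

Put $a=-\beta h|\Gamma|/4\pi=O(\delta)$ and
\[
A=\{y<a\},\qquad B=\{\theta\in\Gamma,\ a-h<y<a\}.
\]
This drop has mass $M_0$, with $\Theta=0$ and $\beta|B|=(\pi+o(1))\delta$. The first integral in (\ref{id}) is $O(a^2)$, and so is $D(\one_A-\one_O)$. By (\ref{caps}), $D(\beta\one_B)\leq C\beta^2h^2\ell^2$. Thus $D(f)\leq C\delta^2$. Finally, by (\ref{param}) and (\ref{taylor}),
\[
\sigma P(B)\leq2\sigma|\Gamma|+C\sigma h\leq2\sigma|\Gamma|+C\delta^2
\]
and
\[
\beta\int_B(V-gh)\,dx=-\frac{g\beta h^2}2|\Gamma|+O(\delta^2)=-2\sigma|\Gamma|+O(\delta^2).
\]
Inserting these estimates in (\ref{id}) proves the lemma.
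\end{proof}

\subsection{Axisymmetric drops}

We first move all interfaces into a thin shell.

\begin{lemma}\label{local}
Along a sequence $\beta\to0$, consider axisymmetric drops of mass $M_0$ with $\F(A,B)\leq L_0$. For small $\beta$ they can be replaced by axisymmetric drops of the same mass and no larger energy, such that $A$ has barycenter $0$ and
\begin{equation}\label{shell}
O_{1-\eta}\subset A\subset O_{1+\eta},\qquad B\cap O_{1-\eta}=\emptyset,\qquad\text{with }\eta=o(1).
\end{equation}
\end{lemma}

\begin{proof}
We have $\beta|B|\to0$. By Lemma \ref{drop} and lower semicontinuity of the perimeter, after translations,
\begin{equation}\label{near}
\one_A\to\one_O\ \text{ in }L^1,\qquad P(A)\to4\pi,\qquad\sigma P(B)\to0 .
\end{equation}
The half turn about the axis preserves $A$, so the axis passes at distance $o(1)$ from the origin. We may assume that it contains the origin. Fix $\eta\in(0,1/4)$. We perform three operations, all of which preserve the symmetry.

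\emph{First operation.} Let $m(r)=|A\setminus O_r|$. By the isoperimetric inequality, for almost every $r$,
\[
P(A\cap O_r)=P(A)+2|m'|-P(A\setminus O_r)\leq P(A)+2|m'|-2cm^{2/3}.
\]
Since $m(1+\eta)=o(1)$, the inequality $2|m'|>cm^{2/3}$ cannot hold almost everywhere in $(1+\eta,1+2\eta)$. We pick a radius at which it fails, and intersect $A$ and $B$ with $O_r$. This removes a volume $m_1=o(1)$ from $A$ and lowers $P(A)$ by at least $cm_1^{2/3}$. It does not increase $P(B)$, since $O_r$ is convex.

\emph{Second operation.} The same argument for $m(r)=|O_r\setminus A|$ gives a radius $r\in(1-2\eta,1-\eta)$ such that replacing $A$ by $A\cup O_r$ adds a volume $m_2=o(1)$ and lowers $P(A)$ by at least $cm_2^{2/3}$.

\emph{Third operation.} Let $m(r)=|B\cap O_r|\leq M_0$. As before, $P(B\setminus O_r)\leq P(B)+2m'-2cm^{2/3}$. The inequality $2m'>2cm^{2/3}+\Lambda m$ implies $m'>\sqrt{2c\Lambda}\,m^{5/6}$. If $\Lambda=\Lambda(\eta)$ is large, it cannot hold almost everywhere in $(1-2\eta,1-\eta)$. We pick a radius at which it fails, and replace $B$ by $B\setminus O_r$. This removes a volume $m_3$ from $B$ and raises $P(B)$ by at most $\Lambda m_3$.

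Now consider $\mathcal G=\F-(2+g)(|A|+\beta|B|)$. The first two operations change $\mathcal G$ by at most $-cm_i^{2/3}+Cm_i\leq-m_i$, for $i=1,2$. At every stage the density $\one_A+\beta\one_B$ is bounded and tends to $\one_O$ in $L^1$, so its potential tends to $v$ uniformly. Hence the third operation changes $\mathcal G$ by at most
\[
\sigma\Lambda m_3+\beta m_3\big(2+g-\kappa-\gamma v|_{r=1-\eta}+o(1)\big)\leq-c\eta\beta m_3 .
\]
Here we used $\sigma=o(\beta)$, $\kappa\to2$ and $\gamma v|_{r=1}=g$.

The mass has changed by $O(m_1+m_2+\beta m_3)=o(1)$. So the new drop has energy at most $L_0+o(1)$, and it still satisfies (\ref{near}). We restore the mass by a dilation. The derivative of $\mathcal G$ along this dilation is
\[
2P(O)+5\gamma D(\one_O)-3(2+g)M_0+o(1)=o(1).
\]
The dilation therefore costs $o(1)(m_1+m_2+\beta m_3)$, which does not exceed what we gained.

This gives the inclusions in (\ref{shell}) with $3\eta$ in place of $\eta$. A diagonal argument allows $\eta\to0$. The barycenter of $A$ lies on the axis and tends to $0$, and we translate it to the origin.
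\end{proof}

\begin{lemma}\label{lower}
There is an absolute constant $C_2$ such that, for every $K$ and all small $\beta$,
\[
\ff^{\ax}(M_0)\geq L_0-C_2\delta^2 .
\]
\end{lemma}

\begin{proof}
Consider drops given by Lemma \ref{local}, along a sequence $\beta\to0$. Let $A_\theta$ and $B_\theta$ be their sections along the ray of direction $\theta$, in the variable $y$. For almost every $\theta$ these are finite unions of intervals. Their endpoints away from the origin are the points where the ray meets the reduced boundary. Put
\[
a(\theta)=\int(\one_A-\one_O)\,dy,\qquad b(\theta)=|B_\theta|,\qquad F=a+\beta b .
\]
These three functions are $O(\eta)$, and $\int F\,d\theta=0$.

Let $Z$ be the set of directions for which $A_\theta$ is not the single interval $\{y<a(\theta)\}$. Almost every such ray meets $\partial^*A$ at a point where $\nu\cdot\theta<0$. So the area formula gives
\begin{equation}\label{Z}
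|Z|\leq C\Theta .
\end{equation}
Let $\mu$ be the image of $\mathcal H^2|_{\partial^*B}$ under $x\mapsto\theta$. Let $n(\theta)$ be the sum of $r^2$ over the endpoints of the intervals of $B_\theta$. Then, as measures on $S^2$,
\begin{equation}\label{mu}
n\,d\theta\leq\mu,\qquad|\nabla b|\leq2\mu .
\end{equation}
The first inequality is again the area formula. The second holds because, for smooth tangent fields $X$ on $S^2$,
\[
\int b\operatorname{div}X\,d\theta=\int_B\operatorname{div}\big(rX(\theta)\big)\,dx=\int_{\partial^*B}rX\cdot\nu\,d\mathcal H^2 .
\]

\emph{Step 1: the energy along a ray.} Define
\[
\Phi(\theta)=\sigma n+\beta\int_{B_\theta}(V-gh)\,dy+g\beta ab .
\]
We claim that, almost everywhere and with $o(1)$ uniform in $\theta$,
\begin{equation}\label{ray}
\Phi\geq\frac\sigma5\,n\,\one_{\{b\leq h/2\}}-C\delta^2-o(1)\,(a^2+\one_Z).
\end{equation}
This is clear where $b=0$. It is also clear on $Z$, since $\Phi\geq\sigma n-o(1)$ everywhere. On the remaining rays $B_\theta\subset\{y<a\}$, so that
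\[
R:=\int_{B_\theta}V\,dy-\int_{a-b}^aV\,dy\geq0 .
\]
By (\ref{taylor}) and the relation $2\sigma=g\beta h^2/2$,
\begin{equation}\label{ray2}
\Phi\geq\sigma(n-2)+\frac{g\beta}2(b-h)^2+\beta R-C\beta b(a^2+b^2).
\end{equation}

Suppose that $0<b\leq h/2$. Then $\frac{g\beta}2(b-h)^2\geq\sigma/2$ and $\beta b^3\leq\delta^2$. Moreover $n\geq2(1-\eta)^2$, so $n-3/2\geq n/5$. This proves (\ref{ray}) in this case.

Suppose that $b>h/2$. We have $\beta b^3\leq4\delta^2+o(1)\beta(b-h)^2$, which takes care of the last term of (\ref{ray2}). If $B_\theta$ has more than one interval, then $n\geq2$ and we are done. Otherwise $B_\theta=(a-d-b,a-d)$ with $d\geq0$, and
\[
n-2\geq-C(|a|+b+d),\qquad R\geq chd .
\]
Since $\sigma=g\beta h^2/4$,
\[
\sigma d\leq o(1)\beta R,\qquad\sigma|a|\leq C(\delta^2+\beta ha^2),\qquad\sigma b\leq C\big(\delta^2+\beta h(b-h)^2\big).
\]
So (\ref{ray}) again follows from (\ref{ray2}).

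Let $S$ be the union of $\{b\leq h/2\}$ and a null set which carries the singular part of $\nabla b$. By (\ref{mu}),
\[
P(B)-\int n\,d\theta+\frac15\int_{\{b\leq h/2\}}n\,d\theta\geq\frac15\mu(S).
\]
By (\ref{taylor}), the first integral in (\ref{id}) equals $-(1+g/2+o(1))\|a\|_2^2+o(1)|Z|$. Also
\[
-\Big(1+\frac g2\Big)a^2-g\beta ab=\Big(\frac g2-1\Big)a^2-gaF,\qquad\frac g2-1=\frac16 .
\]
The positivity of this coefficient is the reason for taking $\gamma>6$. From (\ref{id}), (\ref{Z}) and (\ref{ray}) we now obtain, with an absolute constant $C_3$,
\begin{equation}\label{step1}
\begin{split}
\F(A,B)-L_0\geq{}&(1-o(1))\Theta+\Big(\frac16-o(1)\Big)\|a\|_2^2+\gamma D(f)-g\int aF\,d\theta\\
&+\frac\sigma5\mu(S)-K\delta\beta\int b\,d\theta-C_3\delta^2 .
\end{split}
\end{equation}

\emph{Step 2: the Coulomb term.} As in \cite{Fug}, we expand in spherical harmonics. A subscript $k$ denotes the component of degree $k$ of a function or measure on $S^2$.

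Let $Y$ be a finite sum of spherical harmonics. Extend it to be independent of $r$ for $|r-1|\leq\eta$, and harmonic and vanishing at infinity elsewhere. The extension has Dirichlet integral $\sum\lambda_k\|Y_k\|_2^2$, where
\[
\lambda_k=k(1-\eta)+(k+1)(1+\eta)+2\eta k(k+1).
\]
Since $f$ is supported in $|r-1|\leq\eta$, we have $D(f)\geq\int FY\,d\theta-\frac12\sum\lambda_k\|Y_k\|_2^2$. Optimizing in $Y$ gives
\begin{equation}\label{step2}
D(f)\geq\frac12\sum_k\frac{\|F_k\|_2^2}{\lambda_k}.
\end{equation}

\emph{Step 3: the mixed term.} The barycenter condition reads $\iint r\theta\,(\one_A-\one_O)\,dy\,d\theta=0$. As $r=1+O(y)$, it implies $|\int a\theta\,d\theta|\leq C(\|a\|_2^2+|Z|)$. Since $F=O(\eta)$,
\begin{equation}\label{k1}
\Big|\int aF_1\,d\theta\Big|\leq o(1)\big(\|a\|_2^2+\Theta\big).
\end{equation}
Recall that $F_0=0$. Let $\xi$ solve $-\Delta\xi=F-F_1$ on $S^2$. By elliptic regularity $\xi\in C^1$ and $\|\nabla\xi\|_\infty\leq C\eta$. The divergence theorem, applied to the fields $r\nabla\xi(\theta)$ and $r^{-2}|\nabla\xi(\theta)|^2\theta$, gives
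\[
\int a\Delta\xi\,d\theta=\int_{\partial^*A}r\nabla\xi\cdot\nu\,d\mathcal H^2,\qquad\int_{\partial^*A}\frac{|\nabla\xi|^2}{r^2}\,\nu\cdot\theta\,d\mathcal H^2=\|\nabla\xi\|_2^2 .
\]
By the second identity,
\[
\int_{\partial^*A}r^2|\nabla\xi|^2\,d\mathcal H^2\leq(1+o(1))\|\nabla\xi\|_2^2+o(1)\Theta .
\]
The component of $\nu$ orthogonal to $\theta$ has squared length at most $2(1-\nu\cdot\theta)$. So the first identity and the Cauchy-Schwarz inequality yield
\begin{align*}
g\Big|\int a(F-F_1)\,d\theta\Big|&\leq\frac73\sqrt{2\Theta}\,\Big(\int_{\partial^*A}r^2|\nabla\xi|^2\,d\mathcal H^2\Big)^{1/2}\\
&\leq\Big(\frac79+o(1)\Big)\Theta+\Big(\frac72+o(1)\Big)\sum_{k\geq2}\frac{\|F_k\|_2^2}{k(k+1)} .
\end{align*}
For $k\geq2$ we have $\lambda_k\leq(\frac56+3\eta)k(k+1)$. Hence the last term is at most $3\sum\|F_k\|_2^2/\lambda_k$ for small $\beta$.

Put $\rho=\beta b/\delta=(F-a)/\delta$. By the last estimate, (\ref{step2}) and (\ref{k1}), the first line of the right hand side of (\ref{step1}) is at least
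\[
\frac17\|a\|_2^2+\frac12\sum_k\frac{\|F_k\|_2^2}{\lambda_k}\geq\frac{\delta^2}{14}\sum_k\frac{\|\rho_k\|_2^2}{\lambda_k},
\]
where we used $\lambda_k\geq1$. We have proved that
\begin{equation}\label{key}
\frac{\F(A,B)-L_0}{\delta^2}\geq\frac1{14}\sum_k\frac{\|\rho_k\|_2^2}{\lambda_k}+\frac g{20h}\,\mu(S)-K\int\rho\,d\theta-C_3 .
\end{equation}

\emph{Step 4: concentration on circles.} Set $C_2=C_3+1$, and suppose that the lemma fails for some $K$. Then we can choose our sequence of drops so that the left hand side of (\ref{key}) is less than $-C_2$.

The term $k=0$ of the sum is at least $c(\int\rho\,d\theta)^2$. So (\ref{key}) gives, with constants $C_K$ depending on $K$,
\begin{equation}\label{tight}
\frac1K\leq\int\rho\,d\theta\leq C_K,\qquad\sum_k\frac{\|\rho_k\|_2^2}{\lambda_k}\leq C_K,\qquad\mu(S)\leq C_Kh .
\end{equation}
Along a subsequence, $\rho\,d\theta$ converges weakly to a nonzero, nonnegative, axisymmetric measure $\rho^*$ on $S^2$. For each $k$ we have $\lambda_k\to2k+1$. Fatou's lemma therefore gives
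\[
\iint\frac{d\rho^*\,d\rho^*}{4\pi|\theta-\theta'|}\leq\lim_{t\uparrow1}\iint\frac{d\rho^*\,d\rho^*}{4\pi|t\theta-\theta'|}=\sum_k\frac{\|\rho^*_k\|_2^2}{2k+1}<\infty .
\]
A point mass has infinite Coulomb energy, and so does arc length on a circle. Hence $\rho^*$ gives no mass to the poles or to any parallel.

On the other hand, the gradient of $\min(b,h/2)$ is a measure concentrated on $S$. By (\ref{mu}) and (\ref{tight}), its total variation is at most $C_Kh$. The coarea formula provides $t\in(h/4,h/2)$ such that $\Gamma=\{b>t\}$ has perimeter at most $C_K$ in $S^2$. Moreover
\[
|\Gamma|\leq\frac4h\int b\,d\theta=4\ell\int\rho\,d\theta\to0 .
\]
Since $n\geq1$ where $b>0$, we also have $|\{0<b\leq h/2\}|\leq\mu(S)\leq C_Kh$. Thus
\[
\int_{S^2\setminus\Gamma}\rho\,d\theta\leq C_K\frac{\beta h^2}\delta=C_K\beta\ell\to0 .
\]

Fix an open zone between two parallels, at positive distance from the poles. The set $\Gamma$ is axisymmetric, with bounded perimeter and vanishing area. So in this zone it consists of a bounded number of bands, whose widths tend to zero. It follows that, in this zone, $\rho^*$ is carried by finitely many parallels, and therefore vanishes. As the zone is arbitrary, $\rho^*=0$. This is a contradiction.
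\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Fix $K$ with $3K>C_1+C_2$, and combine Lemmas \ref{upper} and \ref{lower}. The drop $(O,\emptyset)$ shows that $\ff^{\ax}(M_0)\leq L_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

From now on $K$ is the constant of Proposition \ref{gap}.

\subsection{Existence of ground states}

\begin{lemma}\label{binding}
For every small $\beta$ there is $\eps_0>0$ such that, if $\eps<\eps_0$ and $|M-M_0|<\eps_0$, then
\begin{gather}
j_\eps(M)<\min\{j_\eps^{\ax}(M),L_0\},\label{gapeps}\\
j_\eps(M)<j_\eps(M')+j_\eps(M-M')\qquad(0<M'<M).\label{bind}
\end{gather}
\end{lemma}

\begin{proof}
Inequality (\ref{gapeps}) follows from Lemma \ref{gamma} and Proposition \ref{gap}.

Suppose that (\ref{bind}) fails along a sequence with $\eps\to0$, $M\to M_0$ and $M'\leq M/2$. By (\ref{dil}) and (\ref{gapeps}),
\[
j_\eps(M')\leq j_\eps(M)-j_\eps(M-M')\leq CM' .
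\]
Lemma \ref{bounds} then gives
\[
M'\leq C\big(\eps j_\eps(M')+j_\eps(M')^{3/2}\big)\leq C\big(\eps M'+M'^{3/2}\big).
\]
So, along a subsequence, $M'\to M^*\in[M_1,M_0/2]$, where $M_1>0$ does not depend on $\beta$.

A drop of mass $M''\leq M_0$ has $M''/(1+\beta)\leq|A|\leq M_0$. So Lemma \ref{drop} gives $\ff(M'')\geq(1+\beta)^{-5/3}L(M'')$. Passing to the limit by Lemma \ref{gamma}, we obtain
\[
L(M^*)+L(M_0-M^*)\leq(1+\beta)^{5/3}L_0 .
\]
For small $\beta$ this contradicts (\ref{bindL}), which holds with a uniform margin on $[M_1,M_0/2]$.
\end{proof}

\begin{proposition}\label{broken}
For every small $\beta$ there is $\eps_0>0$ such that symmetry is broken at the data (\ref{data}) whenever $\eps<\eps_0$ and $|M-M_0|<\eps_0$.
\end{proposition}

\begin{proof}
Property b) is contained in (\ref{gapeps}). For a) we use concentration-compactness \cite{Lio}. Let $\int u_nw_n\,dx\to M$ and $\limsup J_\eps(u_n,w_n)\leq j_\eps(M)$. By Lemma \ref{bounds} and \textbf{(W3)}, $u_n$ is bounded in $H^1\cap L^p$ and $w_n$ is bounded in $L^2$.

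If $\|u_n\|_3\to0$, Lemma \ref{bounds} would give $M\leq C\eps L_0$, which is false for small $\eps_0$. So Lions' lemma shows that, after translations and along a subsequence, $u_n\rightharpoonup u\neq0$ in $H^1$, $u_n\to u$ almost everywhere, and $w_n\rightharpoonup w$ in $L^2$.

Put $u_n'=u_n-u$ and $w_n'=w_n-w$. Since $u_n'$ is bounded in $L^3$ and tends to $0$ in $L^3_{\rm loc}$, we have $u_n'w\to0$ strongly and $u_n'w_n'\rightharpoonup0$ weakly in $L^{6/5}$. Multiplication by $u\in L^3$ is compact from $\dot H^1$ to $L^2$, so $D(uw_n')\to0$ by duality. Hence
\[
D(u_nw_n)=D(uw)+D(u_n'w_n')+o(1).
\]
The local terms split by the Brezis-Lieb lemma \cite{BL}. With $M'=\int uw\,dx$, we conclude that
\[
J_\eps(u,w)+\limsup J_\eps(u_n',w_n')\leq j_\eps(M),\qquad\int u_n'w_n'\,dx\to M-M' .
\]
Recall that $j_\eps$ is continuous and strictly increasing. The case $M'\leq0$ is impossible because $J_\eps(u,w)>0$. The case $M'>M$ is impossible because then $J_\eps(u,w)>j_\eps(M)$. The case $0<M'<M$ contradicts (\ref{bind}).

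So $M'=M$, the pair $(u,w)$ is a minimizer, and $J_\eps(u_n',w_n')\to0$. By Lemma \ref{bounds}, $(u_n',w_n')\to0$ in $H^1\times L^2$.
\end{proof}

\subsection{Choice of the potential}

By (\ref{scaling}) we may assume that $W_0$ has $s_0=\omega_0=1$. Let $U_0=W_0-s^2/2$. This function is nonnegative, vanishes only at $0$ and $\pm1$, and satisfies \textbf{(U2)}.

Fix a smooth $\zeta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Let $\zeta_\beta(s)=\zeta((|s|-1)/\beta)$, and define
\[
U=\big(1-\zeta_\beta+\zeta_\beta\,(s^2-1-\beta)^4\big)U_0,\qquad T=c_\beta\zeta_\beta U_0,
\]
where $c_\beta>0$ is determined by (\ref{T}). Properties \textbf{(U1)} and \textbf{(U2)} hold. On the support of $\zeta_\beta$ we have $U_0=O(\beta^2)$ and $U_0'=O(\beta)$. Hence $\|U-U_0\|_{C^1}=O(\beta)$. On $[1,s_\beta]$ we have $U=O(\beta^6)$, so $\sigma_2=O(\beta^4)$ and \textbf{(U3)} holds.

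The potential $W$ in (\ref{data}) satisfies \textbf{(W1)}--\textbf{(W3)} and equals $W_0$ for $||s|-1|\geq2\beta$. Choose first $\beta$ and then $\eps$ small enough. Then $\|W-W_0\|_{C^1}<\tau$ and $q<\tau$, and Proposition \ref{broken} proves Theorem \ref{main}. \qed

\section{Proofs of the remaining results}

\subsection{Proof of Theorem \ref{poly}}

Take
\[
U(s)=s^2(s^2-1)^2(s^2-1-\beta)^4,\qquad T(s)=c_\beta s^2(s^2-1)^2,
\]
with $c_\beta$ determined by (\ref{T}). Again $\sigma_2=O(\beta^4)$, and all the assumptions of Section \ref{setting} hold. So, for small $\beta$ and $\eps$, Proposition \ref{broken} applies to
\[
W(s)=\frac{s^2}2+s^2(s^2-1)^2\big((s^2-1-\beta)^4+\eps c_\beta\big),
\]
which satisfies \textbf{(W1)}--\textbf{(W3)}. In (\ref{scaling}) we choose $\lambda$ to obtain the prescribed $m$, and then $\alpha$ to obtain the prescribed $q$. \qed

\subsection{Proof of Corollary \ref{cor}}

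Let $(u,w)$ be a ground state and let $\phi=qv_{uw}$. By Hardy's inequality $\phi$ is bounded. With a Lagrange multiplier $\omega$, the Euler-Lagrange equations are
\[
w=(\omega-q\phi)u,\qquad-\Delta u+W'(u)=(\omega-q\phi)w,
\]
and they give (\ref{kgm}). Since $W'(s)\geq-Cs$ for $s\geq0$, Kato's inequality gives $-\Delta|u|\leq C|u|$. So $u$ is bounded, and hence continuous. The pair $(|u|,w\operatorname{sgn}u)$ is also a ground state, so $|u|>0$ by the strong maximum principle.

Since $0\neq u\in L^2$, the isometries preserving $u$ form a compact group. This group fixes a point, so it is conjugate to a closed subgroup of the orthogonal group. If it were infinite, it would have positive dimension and would contain all rotations about some line. This contradicts b), and (i) follows.

If (ii) failed, then by (\ref{full}) there would be a sequence which satisfies the hypotheses of a) and stays at positive distance from the set of ground states. This is impossible. \qed

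\subsection{Proof of Theorem \ref{thsm}}

Up to the constant $Q/2$, the functional (\ref{sm}) with coupling $\sqrt2\,q$ is $\E(u,u)$. So we restrict $J_\eps$ to pairs with $w=u$. This class is preserved by dilations, by weak limits, and by the decomposition used in Proposition \ref{broken}. It also contains the test functions of Lemma \ref{gamma}. Therefore Lemmas \ref{bounds}, \ref{gamma} and \ref{binding} and Proposition \ref{broken} hold for the restricted problem, with the same proofs.

The substitution $u\mapsto\alpha u(\lambda x)$ now transforms the data $(W,q,Q)$ into $(\alpha^2\lambda^2W(\cdot/\alpha),\lambda^2q/\alpha,\alpha^2\lambda^{-3}Q)$. With this in place of (\ref{scaling}), the two choices of $U$ and $T$ made above complete the proof. \qed

\end{document}
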